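\documentclass[pra,11pt,letterpaper,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}_t}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{The entanglement cost of quantum search: an exact trade-off for pure
states and a quadratic speedup with separable mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Grover's algorithm the probability of finding the marked item among $N$ grows
at a rate proportional to the concurrence of the state. We prove that this
relation, with the same constant, limits the progress of every pure-state search
algorithm. This gives the optimal number of queries, including its leading
constant, when the concurrence across a balanced cut is at most $c$. For
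$N^{-1/4}\ll c\le1$ and success probability approaching one, it is
$\frac12\sqrt N\,(\arcsin c+\sqrt{1-c^2}/c)$. For $c=O(N^{-1/4})$ it is
$\Theta(N^{3/4})$. Mixed states obey no such law. For any division of the qubits
into a fixed number of blocks, we find the marked item with $O(\sqrt N)$ queries
while the state stays exactly separable across the blocks. If each block is a
single qubit, $O(N^{0.718})$ queries suffice, and blocks of bounded size bring
the exponent arbitrarily close to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Entanglement is the usual explanation for the power of a quantum computer built
from qubits. Jozsa and Linden~\cite{Jozsa} and Vidal~\cite{Vidal} showed that a
pure-state computation can be simulated efficiently if its entanglement is
confined to small blocks, or if its Schmidt ranks are small. The explanation has
two known limits. Pure-state computation remains universal when continuous
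measures of entanglement are kept small, at a polynomial cost in
time~\cite{VandenNest}. And the power of computation with separable mixed states
is poorly understood~\cite{Biham,Mansell}. Results that hold up to polynomial
factors also say little about a speedup that is only quadratic.

This paper determines how much entanglement that speedup needs. In the search
problem one of $N=2^n$ strings is marked, and an oracle tells whether a given
string is the marked one. A classical computer needs $\Theta(N)$ queries.
Grover's algorithm~\cite{Grover} needs about $(\pi/4)\sqrt N$, which is
optimal~\cite{Bennett,Zalka}. Rungta~\cite{Rungta} found that the state
$\ket{S_k}$ after $k$ Grover iterations has concurrence
\begin{equation}
C(\ket{S_k})\approx\frac1{2A_0}\frac{dA_k^2}{dk}\;,\qquad A_0=\frac1{\sqrt N}\;,
\label{eq:rungta}
\end{equation}
where $A_k^2$ is the probability of finding the marked string. He proposed
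Eq.~(\ref{eq:rungta}) as a necessary and sufficient condition for the quadratic
speedup. His derivation applies to states in the plane spanned by the initial and
the marked state. It does not cover a general algorithm with a workspace, and
mixed states were left for future work.

Related studies of mixed states concern Grover's algorithm run on a pure state
diluted with white noise. Braunstein and Pati~\cite{Braunstein} found no speedup
when these states are separable. Kay~\cite{Kay} showed that they give a search
with $O(\sqrt N/c)$ queries and negativity $O(c)$; see also Ref.~\cite{Gebhart}.
The unentangled searches of Refs.~\cite{Lloyd,Wang} use a system with $N$ levels
or $N$ modes, and that of Ref.~\cite{Meyer} uses a more informative oracle. We
keep the standard oracle on $n$ qubits and allow arbitrary algorithms.

Our first result extends Eq.~(\ref{eq:rungta}) to all pure-state algorithms
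(Sec.~\ref{sec:law}). Cut the computer in two, with half of the $n$ qubits on
each side. Let $C_k$ be the concurrence at the $k$th query, and let $P_k$ be the
probability that the state has left the one it would have had without the oracle.
Precise definitions are given below. Then
\begin{equation}
P_k-P_{k-1}\le 2A_0\bigl(C_k+\sqrt2\,N^{-1/4}\bigr)\;.
\label{eq:intro-law}
\end{equation}
Equation~(\ref{eq:rungta}) says that Grover's algorithm attains this bound to
leading order.

Our second result is the trade-off that follows (Sec.~\ref{sec:tradeoff}). Let
$T(c,p)$ be the least number of queries with which a pure-state algorithm
succeeds with probability $p$ while $C_k\le c$ for all $k$. For fixed $0<p<1$ and
$N^{-1/4}\ll c\le1$,
\begin{equation}
T(c,p)=\bigl(1+o(1)\bigr)\frac{\sqrt N}{2}
\int_0^p\frac{dP}{\min\{c,\,2\sqrt{P(1-P)}\}}\;.
\label{eq:tradeoff}
\end{equation}
As $p\to1$ the integral tends to $\arcsin c+\sqrt{1-c^2}/c$, and $c=1$ gives back
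$(\pi/4)\sqrt N$. For $c=O(N^{-1/4})$, including $c=0$, we have
$T(c,p)=\Theta(N^{3/4})$.

Our third result is that mixed states escape this trade-off
(Sec.~\ref{sec:mixed}). Divide the $n$ qubits into $m$ blocks in any way. There
is a search algorithm whose state is exactly separable across the blocks, before
and after every query, and which makes
\begin{equation}
O\bigl(2^{m/2}\sqrt N\bigr)
\label{eq:mblocks}
\end{equation}
queries. For fixed $m$ this is the full quadratic speedup, whereas unentangled
pure states need $\Theta(N^{3/4})$ queries already for two equal blocks. If every
block has $w$ qubits, the same method needs only
\begin{equation}
O\Bigl(N^{\frac12+\frac{\gamma}{2(w+\gamma)}}\Bigr)\;,\qquad
\gamma=\log_2\bigl(1+\sqrt{1-2^{-w}}\bigr)<1\;,
\label{eq:wblocks}
\end{equation}
queries. The exponent is below $0.718$ for $w=1$, where no qubit is entangled
with any other, and below $0.656$ for $w=2$. The implied constants in
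Eqs.~(\ref{eq:mblocks}) and (\ref{eq:wblocks}) are absolute.

The idea behind the third result is as follows. A computer that has found the
marked string with some probability can use it to prepare noise tailored to that
string. A suitable noise is left invariant by Grover's iteration, and it makes a
weak Grover signal separable. The signal then raises the probability of having
found the string.

\section{Quantum search: the oracle and the progress}
\label{sec:model}

Let $t\in\{0,1\}^n$ be the marked string. The oracle acts on $n$ index qubits and
one answer qubit, and it flips the answer qubit when the index is $t$. With
$\ket\pm=(\ket0\pm\ket1)/\sqrt2$, it is
\begin{equation}
U_O=I-2\Pi\;,\qquad \Pi=\proj t\otimes\proj-\;.
\label{eq:oracle}
\end{equation}
As usual in query complexity, an oracle call is a single step, and we do not look
inside it.

Grover's algorithm keeps the answer qubit in $\ket-$ and starts from the uniform
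superposition $\ket{S_0}$. It alternates $U_O$ with the reflection
$R_{S_0}=2\proj{S_0}-I$. Each iteration rotates the plane spanned by $\ket{S_0}$
and $\ket t$ through the angle $2\theta$, where $\sin\theta=A_0$.

A general \emph{pure-state algorithm} has, in addition, a workspace of any finite
dimension. It starts from a pure state, alternates $T$ queries with arbitrary
unitaries on the whole computer, and ends with a measurement $\{E_x\}$ whose
outcome is its guess. Only the oracle depends on $t$. Let $\ket{\psi_k^t}$ be the
state after the $k$th query, and let $\ket{\phi_k}$ be the corresponding state
when the oracle is replaced by the identity. Comparing these two runs is the
method of Refs.~\cite{Bennett,Zalka}. We define the \emph{progress} as
\begin{equation}
P_k=1-\E\,|\ip{\phi_k}{\psi_k^t}|^2\;,
\end{equation}
where $\E$ is the uniform average over $t$. Then $P_0=0$, and the unitaries
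between queries do not change the progress.

Progress is necessary for success. Splitting $\ket{\psi_T^t}$ into its components
along and orthogonal to $\ket{\phi_T}$ gives
\[
\|E_t^{1/2}\psi_T^t\|\le\|E_t^{1/2}\phi_T\|+\sqrt{1-|\ip{\phi_T}{\psi_T^t}|^2}\;.
\]
Take the root mean square over $t$ and use $\sum_tE_t=I$. If the average success
probability is at least $p$, then $\sqrt p\le A_0+\sqrt{P_T}$, and so
\begin{equation}
P_T\ge p-2A_0\;.
\label{eq:success}
\end{equation}

\subsection{The cut in the space of qubits}

In Secs.~\ref{sec:law} and \ref{sec:tradeoff}, $n\ge8$ is even and
$\kappa=N^{-1/4}\le1/4$. The computer is cut into sides $a$ and $b$, each holding
$n/2$ index qubits, so that $\ket t=\ket{t^a}\ket{t^b}$. The answer qubit is on
side $a$, and the workspace is divided arbitrarily. Then $\Pi=\Pi^a\otimes\Pi^b$,
with $\Pi^a=\proj{t^a}\otimes\proj-$ and $\Pi^b=\proj{t^b}$. Every vector splits
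into four orthogonal parts,
\begin{equation}
\psi=\psi_{11}+\psi_{10}+\psi_{01}+\psi_{00}\;,
\end{equation}
labelled by the eigenvalues of $\Pi^a$ and $\Pi^b$. The oracle changes the sign
of $\psi_{11}$ only.

\section{Entanglement in an arbitrary search algorithm}
\label{sec:law}

We first bound the concurrence on the two sides of a query from below. We then
show that the same quantity bounds the progress made by that query.

\subsection{Concurrence}

Let a bipartite unit vector $\psi$ have coefficient matrix $M$ in a product
basis, and squared Schmidt coefficients $\mu_i$. Its concurrence~\cite{Rungta2001}
is given by
\begin{equation}
C(\psi)^2=2\Bigl(1-\sum_i\mu_i^2\Bigr)=4\sum_{i<j}\mu_i\mu_j
=4\sum_{i<i',\,j<j'}|M_{ij}M_{i'j'}-M_{ij'}M_{i'j}|^2\;.
\label{eq:concurrence}
\end{equation}
The last equality is the Cauchy--Binet formula.

Choose local bases in which $\Pi^a$ and $\Pi^b$ are diagonal. In the last sum,
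keep only the minors for which $i$ and $j$ lie in the ranges of $\Pi^a$ and
$\Pi^b$, while $i'$ and $j'$ lie in their kernels. Over these indices, form the
arrays $X=(M_{ij}M_{i'j'})$ and $Y=(M_{ij'}M_{i'j})$. The oracle changes the sign
of $X$ and leaves $Y$ unchanged. Hence, in the Euclidean norm,
$C(\psi)\ge2\|X-Y\|$ and $C(U_O\psi)\ge2\|X+Y\|$. Since
$\|X\|=\|\psi_{11}\|\,\|\psi_{00}\|$, the triangle inequality gives
\begin{equation}
\bar C(\psi)\equiv\frac{C(\psi)+C(U_O\psi)}2\ \ge\ 2\,\|\psi_{11}\|\,\|\psi_{00}\|\;.
\label{eq:twosided}
\end{equation}

We define the concurrence at the $k$th query as
\begin{equation}
C_k=\sqrt{\E\,\bar C(\psi_k^t)^2}\;.
\end{equation}
Since $U_O^2=I$, the quantity $\bar C(\psi_k^t)$ is the mean of the concurrences
just before and just after that query. In particular, $C_k\le c$ if the
concurrence never exceeds $c$.

\subsection{The concurrence law}

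For unit vectors $\phi$ and $\psi$, the loss of squared overlap in one query is
\begin{equation}
L\equiv|\ip\phi\psi|^2-|\bra\phi U_O\ket\psi|^2
=4\,\re\bigl[\bra\psi\Pi\ket\phi\,\bra\phi(I-\Pi)\ket\psi\bigr]
\le4\epsilon\delta\,|\bra\phi(I-\Pi)\ket\psi|\;,
\label{eq:loss}
\end{equation}
where $\epsilon=\|\Pi\phi\|$ and $\delta=\|\Pi\psi\|$. We estimate the right-hand
side in two ways.

First, put $\nu=\|\phi_{10}+\phi_{01}\|$. Then
$|\bra\phi(I-\Pi)\ket\psi|\le\|\psi_{00}\|+\nu\sqrt{1-\delta^2}$. By
Eq.~(\ref{eq:twosided}) and $2\delta\sqrt{1-\delta^2}\le1$,
\begin{equation}
L\le2\epsilon\,\bigl(\bar C(\psi)+\nu\bigr)\;.
\label{eq:loss1}
\end{equation}
Second, put $D=1-|\ip\phi\psi|^2$. Then $\delta\le\sqrt D+\epsilon$ and
$|\bra\phi(I-\Pi)\ket\psi|\le\sqrt{1-D}+\epsilon$, so
\begin{equation}
L\le4\epsilon\sqrt{D(1-D)}+10\epsilon^2\;.
\label{eq:loss2}
\end{equation}

Now let $\phi$ and $\psi$ be the states of the two runs just before the $k$th
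query. Because $\phi$ does not depend on $t$,
\begin{equation}
\E\,\epsilon^2\le A_0^2\;,\qquad
\E\,\nu^2\le\E\|\Pi^a\phi\|^2+\E\|\Pi^b\phi\|^2\le2\kappa^2\;.
\label{eq:averages}
\end{equation}
Also $\E D=P_{k-1}$, so $\E[D(1-D)]\le P_{k-1}(1-P_{k-1})$ by concavity. Average
Eqs.~(\ref{eq:loss1}) and (\ref{eq:loss2}) over $t$, apply the Cauchy--Schwarz
inequality, and use $5A_0=5\kappa^2\le\sqrt2\,\kappa$. We obtain that \emph{every
pure-state search algorithm satisfies}
\begin{equation}
P_k-P_{k-1}\le2A_0\Bigl[\min\Bigl\{C_k,\ 2\sqrt{P_{k-1}(1-P_{k-1})}\Bigr\}
+\sqrt2\,\kappa\Bigr]\;.
\label{eq:law}
\end{equation}
This contains Eq.~(\ref{eq:intro-law}).

The factor $2A_0$ cannot be reduced. In Grover's algorithm $P_k=\sin^22k\theta$,
so $P_k-P_{k-1}=\sin2\theta\,\sin(4k-2)\theta$. Until the marked state is reached,
$C_k=\sin(4k-2)\theta+O(\kappa)$~\cite{Rungta}.

Summing Eq.~(\ref{eq:law}) over $k$ and using Eq.~(\ref{eq:success}) gives
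\begin{equation}
\sum_{k=1}^TC_k\ge\frac p2\sqrt N-1-\sqrt2\,\kappa T\;.
\end{equation}
Thus a pure-state algorithm with $T=O(\sqrt N)$ must have a concurrence whose
average over the queries stays bounded away from zero.

\section{Quadratic speedup: the exact trade-off}
\label{sec:tradeoff}

We now prove Eq.~(\ref{eq:tradeoff}), starting with the lower bound. Suppose that
$C_k\le c$ for all $k$, and put
\begin{equation}
g(P)=\min\bigl\{c,\ 2\sqrt{P(1-P)}\bigr\}\;.
\end{equation}
By Eq.~(\ref{eq:law}), one query raises the progress by at most $4A_0$. Also
$|g(P)-g(P')|\le2\sqrt{|P-P'|}$. Hence, if $P_{k-1}\le P\le P_k$, then
$g(P)+6\kappa\ge g(P_{k-1})+2\kappa$. Using Eq.~(\ref{eq:law}) again, one query
raises $\int_0^{P_k}dP/(g(P)+6\kappa)$ by at most $2A_0$. With
Eq.~(\ref{eq:success}), this gives, for every $c\ge0$ and $p\ge2A_0$,
\begin{equation}
T(c,p)\ge\frac{\sqrt N}2\int_0^{p-2A_0}\frac{dP}{g(P)+6\kappa}\;.
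\label{eq:lower}
\end{equation}

If $c=O(\kappa)$, this bound is $\Omega(N^{3/4})$. A matching algorithm with $c=0$
lets side $a$ run through its $\sqrt N$ basis states. For each of them it performs
a Grover search of $O(N^{1/4})$ queries on a fresh register of side $b$. At the
end every such register is still uniform, except the one belonging to $t^a$, which
is close to $\ket{t^b}$. A final measurement identifies that register and reads
it. Therefore $T(c,p)=\Theta(N^{3/4})$.

If $\kappa\ll c\le1$, the integral in Eq.~(\ref{eq:lower}) is asymptotic to
$J=\int_0^pdP/g(P)$. Indeed $J\ge p/c$, while an initial interval $[0,P']$
contributes at most $P'/c+\arcsin\sqrt{P'}$, which is a fraction $O(\sqrt{P'})$ of
$J$. On $[P',p]$, for any fixed $P'>0$, we have $g=\Theta(c)\gg\kappa$. This proves
the lower bound in Eq.~(\ref{eq:tradeoff}).

\subsection{Asymptotic optimality}

To attain the bound, the algorithm must hold the concurrence near $c$ while
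saturating Eq.~(\ref{eq:law}). We use the global and local iterations of partial
search~\cite{GroverRadhakrishnan,Korepin}, in a different order. The local
iterations move amplitude that has reached $\ket t$ into a state that carries only
$t^a$, where it causes almost no entanglement.

For each side let $\ket u$ be the uniform state, and define a unit vector
$\ket v\perp\ket u$ by $\ket{t^a}=\kappa\ket{u^a}+\bar\kappa\ket{v^a}$, and likewise
for $b$, where $\bar\kappa=\sqrt{1-\kappa^2}$. The answer qubit stays in $\ket-$.
The vectors
\begin{equation}
e_0=\ket{u^a}\ket{u^b}\;,\qquad e_1=\ket{v^a}\ket{u^b}\;,\qquad
e_2=\ket{t^a}\ket{v^b}
\end{equation}
are orthonormal, and
\begin{equation}
\ket t=A_0e_0+\sqrt{1-A_0^2}\,(\sin\beta\,e_1+\cos\beta\,e_2)\;,\qquad
\tan\beta=\kappa\;.
\end{equation}
Their span is invariant under the oracle, under $R_{S_0}=\mathrm{diag}(1,-1,-1)$,
and under the local reflection
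$R_b=I\otimes(2\proj{u^b}-I)=\mathrm{diag}(1,1,-1)$.

Write a real unit vector in this span as
\begin{equation}
\Psi=xe_0+ye_1+ze_2\;,\qquad (y,z)=\sigma(\sin\alpha,\cos\alpha)\;,\qquad
\sigma=\sqrt{1-x^2}\;.
\end{equation}
By Eq.~(\ref{eq:concurrence}),
\begin{equation}
C(\Psi)=2|z|\,|\bar\kappa x-\kappa y|\le2|z|\,(|x|+\kappa)\;.
\label{eq:cxyz}
\end{equation}
The upper bound is unchanged by $R_{S_0}$ and $R_b$, so it is enough to check it
after each reflection.

A query followed by either reflection sends $x$ to $x-2A_0h$, where
$h=\ip t\Psi=z+O(\kappa)$. The query reflects $(y,z)$ in the line orthogonal to
$(\sin\beta,\cos\beta)$, up to an error $O(A_0)$. So $\sigma$ changes by $O(A_0)$,
and
\begin{equation}
\alpha\ \longmapsto\ \pm(\alpha-2\beta)+O(A_0/\sigma)\;,
\label{eq:angle}
\end{equation}
with the plus sign for $R_b$ and the minus sign for $R_{S_0}$. The choice of
reflection fixes the sign of $\alpha$. A negative sign makes the next query raise
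$|\alpha|$ by about $2\beta$. A positive sign makes it lower $|\alpha|$ by about
$2\beta$, provided that $|\alpha|>2\beta$. The coordinates do not depend on $t$, so
all these choices can be computed in advance.

Fix a small $\eta>0$ with $p+\eta<1$, and put $\sigma_0=\sqrt{c\kappa}$, so that
$\kappa\ll\sigma_0\ll c$. In what follows, implied constants may depend on $p$ and
$\eta$. The algorithm has four stages.

\emph{Stage 1.} Run Grover's algorithm until $\sigma\ge\sigma_0$. This takes
$O(\sigma_0\sqrt N)=o(\sqrt N)$ queries and ends with $\alpha=\beta$. The
concurrence is $O(\sigma_0)\ll c$ throughout.

\emph{Stage 2.} Define a target angle $\alpha^*\in(0,\pi/2)$ by
\begin{equation}
\cos\alpha^*=(1-\eta)\min\Bigl\{1,\frac{c}{2\sigma x}\Bigr\}\;.
\end{equation}
After each query, choose the reflection that makes $\alpha$ positive if
$|\alpha|>\alpha^*$, and negative otherwise. Stop when $\sigma^2\ge p+\eta$.

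During this stage $x$ is bounded away from zero. As long as
$\sigma\ge\sigma_0/2$, the target moves by $O(A_0/\sigma)=o(\kappa)$ per query, and
the error in Eq.~(\ref{eq:angle}) is also $o(\kappa)$. So each query changes
$|\alpha|-\alpha^*$ by $(2+o(1))\beta$ in the direction of zero. After $O(1/\kappa)$
queries this difference has modulus at most $3\beta$, and it stays so. During that
transient $\sigma$ changes by only $O(\kappa)$, so the concurrence remains
$O(\sigma_0)$. Afterwards
\begin{equation}
z=(1-\eta)\min\Bigl\{\sigma,\frac c{2x}\Bigr\}+O(\kappa)
=\bigl(1+o(1)\bigr)(1-\eta)\,\frac{g(\sigma^2)}{2x}\;,
\end{equation}
and the same estimate holds for $h$. By Eq.~(\ref{eq:cxyz}), the concurrence is at
most $(1+o(1))(1-\eta)c$. Each query raises $\sigma^2$ by
\begin{equation}
4A_0h\,(x-A_0h)=\bigl(1+o(1)\bigr)(1-\eta)\,2A_0\,g(\sigma^2)\;.
\end{equation}
In particular $\sigma$ increases, so the condition $\sigma\ge\sigma_0/2$ persists.
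Since $g(\sigma^2)$ changes by a factor $1+o(1)$ in one query, the stage takes at
most
\begin{equation}
\frac{1+o(1)}{1-\eta}\,\frac{\sqrt N}2\int_0^{p+\eta}\frac{dP}{g(P)}
\label{eq:stage2}
\end{equation}
queries.

\emph{Stage 3.} Keep $\alpha$ negative until $|\alpha|\ge\pi/2$. This takes
$O(1/\kappa)$ queries. The coordinates $x$ and $\sigma$ change by $O(\kappa)$, and
$|z|$ never exceeds its starting value by more than $O(\kappa)$. So the
concurrence stays below $c$. The final state is within $O(\kappa)$ of a product
$\ket\chi\ket{u^b}$ with $|\ip{t^a}\chi|^2\ge p+\eta-o(1)$.

\emph{Stage 4.} It remains to extract $t^b$. Let $\kappa'=\arcsin\kappa$ and
$j=\lfloor c/(16\kappa')\rfloor$. Apply $(R_bU_O)^j$, and then swap the index
register of side $b$ with a fresh register in the state $\ket{u^b}$, held in the
workspace of side $a$. Repeat this $O(c^{-2})$ times.

Consider first the exact product $\ket\chi\ket{u^b}$. On its component along
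$\ket{t^a}$, each repetition produces the state
$\cos(2j\kappa')\ket{u^b}+\sin(2j\kappa')\ket{v^b}$. On the orthogonal component it
does nothing. The actual state stays within $O(\kappa)$ of this evolution. So the
part of the state in which side $b$ is orthogonal to $\ket{u^b}$ always has norm at
most $c/8+O(\kappa)$. By Eq.~(\ref{eq:concurrence}), the concurrence is at most
twice that norm, which is below $c$.

Finally, measure the index register of side $a$, test each stored register for
$\ket{u^b}$, and read one that fails the test. Given the outcome $t^a$, some
register fails with probability at least $1-\eta/2$, if the constant in
$O(c^{-2})$ is large enough. That register is then in the state $\ket{v^b}$, and it
yields $t^b$ with probability $1-\kappa^2$. For large $N$ the success probability
therefore exceeds $p$, for every $t$.

Stage 4 takes $O(1/(c\kappa))$ queries. Thus Stages 1, 3 and 4 together cost
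$o(\sqrt N/c)$, which is negligible against Eq.~(\ref{eq:stage2}). Letting
$\eta\to0$ completes the proof of Eq.~(\ref{eq:tradeoff}).

Intermediate measurements do not change the order of these bounds, as long as all
outcomes are kept and the state given the record is pure. We prove this in
Appendix~\ref{sec:recorded}.

\section{Separable mixed-state search}
\label{sec:mixed}

We now allow the computer to erase classical information. It consists of the $n$
index qubits, divided into blocks, together with two answer qubits and a classical
memory. Either answer qubit may be the target of the oracle. We call the state
\emph{separable} if, for every value of the classical memory, it is a mixture of
products of states of the individual blocks and answer qubits. Our algorithm is in
a separable state before and after every query, and after each of the other steps
listed below.

\subsection{Masks}

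Mixing with enough noise makes any state separable, and explicit product ensembles
are known for noisy GHZ states~\cite{VidalTarrach,BraunsteinCaves,Schack}. We need
noise of small total weight that is also invariant under the search.

Let $\tau=\bigotimes_i\tau_i$ and $\upsilon=\bigotimes_i\upsilon_i$ be products of
unit vectors of several parties. A \emph{mask} for $(\tau,\upsilon)$ is an operator
$B=\int\proj\varphi\,d\mu(\varphi)$, where $\mu$ is a positive measure on
unnormalized product vectors, such that
\begin{equation}
B\tau=\tau\;,\qquad B\upsilon=\upsilon\;,\qquad
\int\zeta(\varphi)\proj\varphi\,d\mu(\varphi)=\ket\tau\bra\upsilon
\label{eq:mask}
\end{equation}
for some function $\zeta$ of modulus one. A tensor product of masks on disjoint
sets of parties is again a mask. The first two conditions imply that $B$ commutes
with the reflections about $\tau$ and $\upsilon$.

The third condition hides entanglement. Suppose that
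$|\ip\tau\upsilon|\le1/2$, and let $\psi=c_1\tau+c_2\upsilon$ be a unit vector. Then
$1\ge|c_1|^2+|c_2|^2-|c_1c_2|\ge|c_1c_2|$, and
\begin{equation}
B+\tfrac12\proj\psi=\int\bigl[1+\re(c_1\bar c_2\zeta)\bigr]\proj\varphi\,d\mu
+\tfrac12|c_1|^2\proj\tau+\tfrac12|c_2|^2\proj\upsilon\;.
\label{eq:hide}
\end{equation}
All the weights on the right are nonnegative. Therefore \emph{$B+\frac12\proj\psi$
is separable for every unit vector $\psi$ in the plane of $\tau$ and $\upsilon$.}

\subsection{A mask of small trace}

Let $j$ parties have the same overlap $\ip{\tau_i}{\upsilon_i}=f\in(0,1)$. Put
$F=f^j$ and $s=\sqrt{1-f^2}$, and let $\omega$ be a primitive $j$th root of unity.
Define
\begin{equation}
\varphi(\xi)=\bigotimes_{i=1}^j\bigl(\tau_i+\omega^i\xi\,\upsilon_i\bigr)\;,\qquad
Z=(-1)^{j+1}\xi^j\;.
\end{equation}
The polynomial identity $\prod_i(1+\omega^i\xi X)=1+ZX^j$ gives
\begin{equation}
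\ip\tau\varphi=1+FZ\;,\qquad\ip\upsilon\varphi=F+Z\;.
\end{equation}
On the circle $|\xi|=1$ these two numbers have the same modulus. Let $\mu$ be the
uniform probability measure on this circle divided by $|1+FZ|^2$, and put
$\zeta=(F+Z)/(1+FZ)$.

On the circle, $\varphi/(1+FZ)$ is a convergent power series in $\xi$ with constant
term $\tau$. Similarly, $\varphi/(F+Z)$ is a convergent power series in $\bar\xi$
with constant term $\upsilon$. Their averages over the circle are $B\tau$ and
$B\upsilon$, which proves the first two conditions in Eq.~(\ref{eq:mask}). The
integral in the third condition is the average of
\[
\frac{\varphi}{1+FZ}\,\Bigl(\frac{\varphi}{F+Z}\Bigr)^{\dagger}\;.
\]
Both factors are power series in $\xi$, so the average is $\ket\tau\bra\upsilon$.
Hence $B$ is a mask.

To find its trace, put $\rho=f/(1+s)$. Then
$\|\tau_i+\omega^i\xi\upsilon_i\|^2=(1+s)|1+\rho\,\omega^i\xi|^2$, and the same
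polynomial identity gives $\|\varphi\|^2=(1+s)^j|1+\rho^jZ|^2$. Expanding
$(1+\rho^jZ)/(1+FZ)$ in powers of $Z$, we obtain
\begin{equation}
\tr B=(1+s)^j\Bigl[1+\frac{(F-\rho^j)^2}{1-F^2}\Bigr]\le\frac{(1+s)^j}{1-F^2}\;.
\label{eq:trace}
\end{equation}
For $j=1$, the mask is the projector onto the span of $\tau_1$ and $\upsilon_1$, and
its trace is $2$.

The growth rate $1+s$ is the best possible for a mask. Choose orthonormal vectors
$a_i,b_i$ in the real plane of $\tau_i$ and $\upsilon_i$, placed symmetrically about
their bisector, so that $\ip{\upsilon_i}{a_i}\ip{b_i}{\tau_i}=(1+s)/2$. The operator
$W=\bigotimes_i2\ket{a_i}\bra{b_i}$ satisfies
$|\bra\varphi W\ket\varphi|\le\|\varphi\|^2$ on product vectors. By
Eq.~(\ref{eq:mask}), every mask has $\tr B\ge\bra\upsilon W\ket\tau=(1+s)^j$.

\subsection{The masked search}

Choose $\ell$ index qubits as an \emph{address}, and put $r=2^\ell$. The address is
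always in a computational basis state. Some further index qubits are
\emph{frozen} at given values. The remaining ones are \emph{live}, and range over
$M$ strings. Let $t'$ be the live part of $t$.

The parties are the first answer qubit and the nonempty live parts of the blocks.
On a live part, $\tau_i$ is the corresponding part of $\ket{t'}$ and $\upsilon_i$ is
the uniform state. On the answer qubit we take $\tau_0=\ket-$ and
$\upsilon_0=\cos\chi\ket++\sin\chi\ket-$, where
\begin{equation}
\frac{\sin\chi}{\sqrt M}=\sin\frac{\pi}{4K+2}\;,\qquad
K=\Bigl\lceil\frac\pi4\sqrt M\Bigr\rceil\;.
\end{equation}
Then $0<\sin\chi<1$ and $\ip\tau\upsilon\le1/2$. If the address and the frozen qubits
agree with $t$, the oracle acts on the parties as $I-2\proj\tau$. In that case $K$
applications of $G=(2\proj\upsilon-I)U_O$ take $\upsilon$ exactly to $\tau$. This is
the usual way to make amplitude amplification exact~\cite{Brassard}. In every other
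case $G\upsilon=\upsilon$.

Let $B$ be a mask for $(\tau,\upsilon)$ that is a tensor product of the masks above,
with the answer qubit as a factor of its own. Its trace does not depend on $t$. We
assume that
\begin{equation}
\tr B\le r\;,
\label{eq:budget}
\end{equation}
also when further live qubits are frozen. We choose $\ell$ to ensure this in
Sec.~\ref{sec:count}. Let $\Pi'=I\otimes\proj{t'}$, where $I$ acts on the answer
qubit. Then $B\Pi'=\Pi'B=\Pi'$ and $\tr\Pi'=2$.

We construct a procedure $\mathcal A(M)$ by recursion. \emph{If the frozen qubits
agree with $t$, it finds $t$ with probability exactly $1/2$ and otherwise reports
failure. If they disagree, it always reports failure. In both cases its state is
separable throughout.} For $M\le2$, it queries all $rM$ strings classically and
keeps the result with probability $1/2$.

Let $M\ge4$, and suppose first that the frozen qubits agree with $t$. The classical
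memory carries one of three labels: \emph{known}, \emph{idle} or \emph{active}. In
the known branch it also holds $t$. We describe branches by unnormalized
operators, whose traces we call weights. To \emph{transfer} a separable operator
from a branch means the following. With a suitable probability, the computer
prepares the corresponding state, sets the label to active, and erases the random
bits it used and any copy of $t$. An operator transferred from the known branch may
depend on $t$. No weight below depends on $t$, so the probabilities can be fixed in
advance. A branch that has no use for a query makes it on a basis state.

Put
\begin{equation}
q=\frac1{200\,r}\;,\qquad\lambda=\frac1{10\,r}\;.
\end{equation}
To begin, freeze the first two live qubits at random values, run
$\mathcal A(M/4)$, and erase these values. This gives a known branch of weight
$1/8$, and the rest is idle. Transfer $qB$, at the correct address, from the known
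branch.

Now repeat the cycle below. At the start of a cycle, the active branch holds $qB$
at the correct address. At each wrong address it holds $v\proj\upsilon$, with
$v\le7q/2$. The operators displayed in the steps are those at the correct address.

\begin{enumerate}
\item \emph{Load.} From the idle branch, transfer $\frac q2\proj\upsilon$ at every
address. This gives $q(B+\frac12\proj\upsilon)$.

\item \emph{Rotate.} Apply $G$ a total of $K$ times. The mask is invariant under
the oracle and the reflection, so every intermediate state is separable by
Eq.~(\ref{eq:hide}). The result is $q(B+\frac12\proj\tau)$.

\item \emph{Pad.} From the known branch, transfer
$q(\lambda^{-1}-2)\Pi'-\frac q2\proj\tau$ at the correct address. This is a
positive combination of the product states $\ket\pm\ket{t'}$. The result is
\[
qB+q(\lambda^{-1}-2)\Pi'=q(B-\Pi')+q\,\frac{1-\lambda}\lambda\,\Pi'\;.
\]

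\item \emph{Test.} Prepare the second answer qubit in the state
$(1-\lambda)\proj0+\lambda\proj1$, and make a query with it as the target. The
query flips that qubit on the range of $\Pi'$, and gives
\begin{equation}
(1-\lambda)\,qB\otimes\proj0+\bigl[\lambda qB+q(\lambda^{-1}-2)\Pi'\bigr]\otimes\proj1\;.
\label{eq:test}
\end{equation}
This is separable. Measure the second answer qubit. On the outcome $1$, read the
index qubits and check the string with one classical query. Move to the known
branch if it is marked, and to the idle branch if it is not. The active branch
retains $(1-\lambda)qB$.

\item \emph{Repair.} From the known branch, transfer
$\lambda qB+\frac q7\proj\upsilon$ at the correct address. This gives
$qB+\frac q7\proj\upsilon$, which has $\upsilon$ as an eigenvector with eigenvalue
$8q/7$.

\item \emph{Unload.} Make the measurement whose Kraus operators are the square
roots of $\frac18\proj\upsilon$ and $I-\frac18\proj\upsilon$. On the first outcome,
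which leaves the product state $\upsilon$, move to the idle branch. The active
branch retains $qB$.
\end{enumerate}

The test is made noisy on purpose. A perfect test would leave the operator
$B-\Pi'$, which we do not know to be separable. The padding in step 3 makes up for
the noise.

At a wrong address the parties stay in the product state $\upsilon$. Its weight
changes from $v$ to $\frac78(1-\lambda)(v+q/2)\le7q/2$. So the cycle restores the
starting form of the active branch.

The known branch gives up the weight $2q(\lambda^{-1}-2)-q/2$ in step 3. By
Eq.~(\ref{eq:test}), it receives $2\lambda q+2q(\lambda^{-1}-2)$ in step 4. It gives
up $\lambda q\,\tr B+q/7$ in step 5. By Eq.~(\ref{eq:budget}), its net gain in one
cycle is
\begin{equation}
\frac q2+2\lambda q-\lambda q\,\tr B-\frac q7\ \ge\
q\Bigl(\frac12-\frac1{10}-\frac17\Bigr)>\frac q4\;.
\label{eq:gain}
\end{equation}
We stop as soon as the known weight is at least $1/2$ at the end of a cycle. This
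takes at most $400\,r$ cycles. We then discard the excess over $1/2$, and report
failure in all other branches.

Every transfer is possible. At the start of a cycle the known weight is at least
$1/8-qr=0.12$. Step 3 needs at most $2q/\lambda=0.1$. Step 4 returns more than
step 3 took, and step 5 needs less than $q$. The active weight at the start of a
cycle is at most $5qr=1/40$. So the idle weight is at least $19/40$, and step 1
needs only $qr/2=1/400$.

If the frozen qubits disagree with $t$, the known branch is always empty. Every
address is then wrong, only product states occur, and the procedure reports
failure. This completes the construction of $\mathcal A(M)$.

\subsection{The number of queries}
\label{sec:count}

For $M\ge4$, a cycle makes $K+2\le\frac52\sqrt M$ queries. The number of queries of
$\mathcal A(M)$ therefore satisfies $Q(M)\le Q(M/4)+1000\,r\sqrt M$, which gives
$Q(M)\le2000\,r\sqrt M$. With no frozen qubits we have $M=N/r$. So $t$ is found with
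probability $1/2$ using
\begin{equation}
T\le2000\cdot2^{\ell/2}\sqrt N
\label{eq:count}
\end{equation}
queries. Repetition gives any fixed success probability below one. We have made no
attempt to reduce the constant. If a choice below has $\ell>n$, classical search
already satisfies Eq.~(\ref{eq:count}).

For $m$ arbitrary blocks, use the one-party mask on each party. Then
$\tr B\le2^{m+1}$, so Eq.~(\ref{eq:budget}) holds with $\ell=m+1$. This proves
Eq.~(\ref{eq:mblocks}). For fixed $m$ its order is optimal, because every quantum
search algorithm needs $\Omega(\sqrt N)$ queries~\cite{Bennett}.

For blocks of $w$ qubits, order the qubits block by block, and take the first
$\ell$ as the address. At every level of the recursion, the live qubits fill
$j\le(n-\ell)/w$ whole blocks and at most one partial block. On the whole blocks
use the mask of Eq.~(\ref{eq:trace}), with $f=2^{-w/2}$, so that $1+s=2^\gamma$ and
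$F^2\le1/2$. Use one-party masks on the partial block and on the answer qubit. Then
\begin{equation}
\tr B\le8\cdot2^{\gamma(n-\ell)/w}\;.
\end{equation}
Equation~(\ref{eq:budget}) holds with $\ell=\lceil\gamma n/(w+\gamma)\rceil+3$, and
Eq.~(\ref{eq:count}) becomes Eq.~(\ref{eq:wblocks}). For single qubits,
$\gamma=\log_2(1+1/\sqrt2)=0.7715\ldots$, and the exponent is $0.7177\ldots$

\section{Conclusion}

For pure states, the relation between concurrence and success found in Grover's
algorithm is the equality case of a law that holds for every search algorithm.
Across a balanced cut, a concurrence bounded away from zero is necessary for the
quadratic speedup, and any fixed positive allowance is enough.
Equation~(\ref{eq:tradeoff}) gives the price of each allowance, including the
leading constant.

For mixed states no entanglement is needed across that cut, or between any fixed
number of blocks. Hence no entanglement measure for the cut can satisfy a law like
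Eq.~(\ref{eq:intro-law}) for all mixed-state algorithms. Erasure is essential here.
By Appendix~\ref{sec:recorded}, an algorithm that keeps its whole record and never
entangles its qubits needs $\Omega(N/\sqrt n)$ queries, compared with
$O(N^{0.718})$ for one that forgets.

We have treated a single marked item and counted only queries. The oracle, the
reflection about $\upsilon$ and the measurement in step 6 are each treated as one
operation. We do not claim that the exponents in Eq.~(\ref{eq:wblocks}) are
optimal. We have shown only that the growth rate of the mask cannot be reduced. The
exact exponent for unentangled qubits, and the best constant for two separable
blocks, are not determined here.

\appendix

\section{Recorded measurements}
\label{sec:recorded}

Here the algorithm may measure and use random bits between queries, but it keeps
the complete record $y$, so that its state given $y$ is pure. Let $\psi_y^t$ and
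$\phi_y$ be the unnormalized states of the runs with and without the oracle. Put
$\pi_y^t=\|\psi_y^t\|^2$ and $\pi_y^0=\|\phi_y\|^2$, and define
\begin{equation}
\Phi=\E\sum_y\frac{2\,|\ip{\phi_y}{\psi_y^t}|^2}{\pi_y^t+\pi_y^0}\;,
\end{equation}
omitting terms whose denominator vanishes. Initially $\Phi=1$.

A measurement splits each overlap, and each denominator, into a sum over its
outcomes. By the Cauchy--Schwarz inequality, it cannot decrease $\Phi$. At the end,
include the output in the record. Each term of $\Phi$ is at most
$\sqrt{\pi_y^t\pi_y^0}$. Separating the records with output $t$ from the others
gives
\begin{equation}
\Phi_{\rm final}\le A_0+\sqrt{1-p}\;.
\end{equation}
So the queries must lower $\Phi$ by at least $\Delta=1-\sqrt{1-p}-A_0$ in total.

One query lowers $\Phi$ by
\begin{equation}
\E\sum_y\frac{2\pi_y^t\pi_y^0}{\pi_y^t+\pi_y^0}\,L_y^t\;,
\label{eq:recordedloss}
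\end{equation}
where $L_y^t$ is the loss (\ref{eq:loss}) for the normalized states. The
coefficient of $L_y^t$ is at most $\sqrt{\pi_y^t\pi_y^0}$, and also at most
$2\pi_y^0$.

Suppose that every conditional state has concurrence at most $c$ across the
balanced cut, before and after every query. Insert Eq.~(\ref{eq:loss1}) into
Eq.~(\ref{eq:recordedloss}). Use the first bound on the coefficient for the term
with $\bar C$, and the second for the term with $\nu$. By Eq.~(\ref{eq:averages})
and the Cauchy--Schwarz inequality, one query lowers $\Phi$ by at most
$A_0(2c+6\kappa)$. Hence
\begin{equation}
T\ge\frac{\Delta\sqrt N}{2c+6N^{-1/4}}\;.
\end{equation}
For fixed $p$, this has the same order as $T(c,p)$.

\subsection{Product states of several blocks}

Suppose instead that every conditional state is a product across $m$ blocks, before
and after every query. Each block may have its own workspace, and the answer qubit
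belongs to the first. Let block $i$ hold $d_i$ index values, and write
$\Pi=\bigotimes_i\Pi_i$.

If $\Pi\psi=0$, the loss is zero. Otherwise, suppose that $\Pi_i\psi\ne\psi$ for two
different blocks. Since $\psi$ is a product, a cut that separates these blocks has
$\psi_{11}\ne0$ and $\psi_{00}\ne0$. The proof of Eq.~(\ref{eq:twosided}) applies to
any cut, so $U_O\psi$ is entangled, contrary to the assumption. Therefore $\psi$
lies in the range of $\Lambda_i=\prod_{i'\ne i}\Pi_{i'}$ for some $i$.

Put $\tilde\nu^2=\sum_i\|\Lambda_i\phi\|^2$, so that
$\E\,\tilde\nu^2\le\sum_id_i/N$. Then
$|\bra\phi(I-\Pi)\ket\psi|\le\tilde\nu\sqrt{1-\delta^2}$, and Eq.~(\ref{eq:loss})
gives $L\le2\epsilon\tilde\nu$. By Eq.~(\ref{eq:recordedloss}), one query lowers
$\Phi$ by at most $4\sqrt{\sum_id_i}/N$. Hence
\begin{equation}
T\ge\frac{\Delta\,N}{4\sqrt{d_1+\cdots+d_m}}\;.
\end{equation}
For blocks of bounded size this is $\Omega(N/\sqrt n)$. For a fixed number $m$ of
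equal blocks it is $\Omega(N^{1-1/(2m)})$.

\end{document}
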